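\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\ul}{u^{\rm lin}}
\newcommand{\sloc}{s_{\rm loc}}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Optimal regularity and decay of small data for global solutions of 2-D semilinear wave equations with scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the 2-D equation $\p_t^2u-\Delta u+\frac{\mu}{t}\p_tu=|u|^p$, $t\ge1$, He, Li and Yin gave Sobolev smallness conditions for global existence when $\mu\in(0,1)\cup(1,2)$ and $p\ge\frac{\mu+5}{\mu+1}$. For every $\mu>0$ and every $p$ above the critical exponent, we find all pairs $(s,k)$, $k\ge0$, such that smallness of the data in $\jb{x}^{-k}(H^s\times H^{s-1})$ implies global existence. They are given by $s\ge s_*$ and $k\ge k_*$ with explicit thresholds, where the first inequality must be strict exactly when $p=3$ and the second exactly when $\mu=1$. For all other pairs there are arbitrarily small $C_0^\infty$ data with no global weak solution. For $p\ne3$ we also determine, up to constants, how small the data must be to guarantee existence until a given large time.
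\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_t^2u-\Delta u+\frac{\mu}{t}\,\p_tu=|u|^p,&&(t,x)\in[1,\infty)\times\R^2,\\
&u(1,x)=u_0(x),\quad \p_tu(1,x)=u_1(x),&&x\in\R^2,
\end{aligned}\right.
\end{equation}
with $\mu>0$, $p>1$ and real data. Let the Strauss exponent $p_s(z)$ be the positive root of $(z-1)p^2-(z+1)p-2=0$, and put
\[
\bar\mu=\min\{\mu,2\},\qquad p_{crit}(2,\mu)=\max\{p_s(2+\mu),2\}=p_s(2+\bar\mu).
\]
Small solutions can blow up when $1<p\le p_{crit}(2,\mu)$, see \cite{IS,Wa}. Global existence for $p>p_{crit}(2,\mu)$ was conjectured in \cite{DLR,IKTW}. For smooth compactly supported data it has been treated in the following cases:

$\bullet$ $\mu=2$ in \cite{DLR}, and $\mu\ge3$ in \cite{DA};

$\bullet$ $\mu\in(0,1)\cup(1,2)$ and $p<p_{conf}(2,\mu)=\frac{\mu+5}{\mu+1}$ in \cite{LWY};

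$\bullet$ $\mu\in(0,1)\cup(1,2)$ and $p\ge p_{conf}(2,\mu)$ in \cite{HLY};

$\bullet$ $2<\mu<3$ in \cite{LY}, where the case $\mu=1$ is also announced.

\noindent For recent progress in three dimensions, see \cite{LY2}.

The work closest to ours is Theorem 1.1 of He, Li and Yin \cite{HLY}, which asks only for smallness in a Sobolev norm of low order. It leads one to ask which norms suffice. For $s\in\R$ and $k\ge0$, set
\[
\|f\|_{H^{s,k}}=\|\jb{x}^k\jb{D}^sf\|_{L^2}\approx\|\jb{x}^kf\|_{H^s},\qquad \HH^{s,k}=H^{s,k}\times H^{s-1,k}.
\]
For data supported in a fixed ball, the norm of $\HH^{s,k}$ is equivalent to that of $H^s\times H^{s-1}$.

\medskip
{\bf Question (A).} {\it Given $\mu>0$ and $p>p_{crit}(2,\mu)$, for which $(s,k)$ do all small data in $\HH^{s,k}$ generate global solutions of \eqref{eq}?}
\medskip

We answer this question completely. A \emph{weak solution} on $[1,T)$ is a function $u\in L^p_{loc}([1,T)\times\R^2)$ such that
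\[
\iint u\Big(\p_t^2\phi-\Delta\phi-\p_t\big(\tfrac\mu t\phi\big)\Big)
=\iint|u|^p\phi+\jb{u_1+\mu u_0,\phi(1)}-\jb{u_0,\p_t\phi(1)}
\]
for all $\phi\in C_0^\infty([1,T)\times\R^2)$. Put $a=\frac2{p-1}$, $\kappa=\min\{\frac3{2p},\frac1{p-1}\}$ and
\[
\sloc=\max\Big\{1-a,\frac34-\kappa\Big\},\qquad s_\infty=\frac{1-\mu}2+a-2\kappa .
\]
The two thresholds are $k_*=\frac{2}{p-1}-\min\{1,\mu\}$ and
\[
s_*=\max\{\sloc,s_\infty\}=
\begin{cases}
\max\big\{\frac34-\frac3{2p},\ \frac{1-\mu}2+\frac{3-p}{p(p-1)}\big\},&2<p\le3,\\[3pt]
\max\big\{\frac34-\frac1{p-1},\ \frac{1-\mu}2\big\},&3\le p\le5,\\[3pt]
1-\frac2{p-1},&p\ge5.
\end{cases}
\]

\begin{theorem}\label{T1}
Let $\mu>0$, $p>p_{crit}(2,\mu)$, $s\in\R$ and $k\ge0$. Consider the conditions
\begin{align}
&s\ge s_*,\quad\text{with strict inequality if $p=3$},\label{S}\\
&k\ge k_*,\quad\text{with strict inequality if $\mu=1$}.\label{Kc}
\end{align}

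(i) If both hold, there is $\ve_0>0$ such that \eqref{eq} has a global weak solution whenever $\|(u_0,u_1)\|_{\HH^{s,k}}\le\ve_0$. It belongs to the space $X_\infty$ defined in \eqref{X}, is unique there, and is a Lipschitz function of the data with values in $X_\infty$. Moreover,
\[
(u,\p_tu)\in C([1,\infty);H^{s'}\times H^{s'-1})\qquad\text{if $s'\le s$ and $s'<\sloc+1$},
\]
and $u$ is a classical solution if the data are in $C_0^\infty$.

(ii) If \eqref{S} fails, there are $u_0\in C_0^\infty(B(0,1))$, arbitrarily small in $H^{s,k}$, such that \eqref{eq} with $u_1=0$ has no global weak solution.

(iii) If \eqref{Kc} fails, there are $u_1\in C_0^\infty(\R^2)$, arbitrarily small in $H^{s-1,k}$, such that \eqref{eq} with $u_0=0$ has no global weak solution.
\end{theorem}

The next result quantifies Theorem \ref{T1}. Let $\ve(T)$ be the supremum of all $\ve\ge0$ such that every pair of data of norm at most $\ve$ in $\HH^{s,k}$ has a weak solution on $[1,T)$. Set
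\[
G(T)=\begin{cases}T^{k_*-k}\log(2T)&\text{if $\mu=1$ and $k\le k_*$},\\ T^{(k_*-k)_+}&\text{otherwise}.\end{cases}
\]

\begin{theorem}[Existence up to a given time]\label{T2}
Let $\mu>0$, $p>p_{crit}(2,\mu)$, $p\neq3$ and $k\ge0$. For all large $T$, one has $\ve(T)=0$ if $s<\sloc$, and
\[
\ve(T)\approx\big(T^{s_\infty-s}+G(T)\big)^{-1}\qquad\text{if } s\ge\sloc .
\]
\end{theorem}

\begin{remark}
We compare with the March 2025 version of \cite[Theorem 1.1]{HLY}, whose space-time norms differ from ours. For $p\ge5$, the Sobolev index in its part (i) equals $s_*$, and those in its parts (ii) and (iii-b) are larger than $s_*$. For $0<\mu<1$ and $p_{conf}(2,\mu)\le p<5$, its index $1-\frac2{p-1}$ is smaller than $s_*$. By Theorem \ref{T1} (ii), that index must be raised to $s_*$ if the smallness constant is to be independent of the data. Since our examples have $u_1=0$, the norm imposed on $u_1$ does not matter. The discrepancy comes from the symbol bounds in the proof of \cite[Lemma 2.1]{HLY}. They include a gain of derivatives that is available for Tricomi data at $t=0$, but not for data at $t=1$.
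\end{remark}

\begin{remark}
The indices $1-\frac2{p-1}$ and $\frac34-\frac1{p-1}$ are the scaling and concentration indices of the local theory of Lindblad and Sogge \cite{LS}. The failure at $p=3$, $s=\frac14$ is analogous to Lindblad's endpoint examples in three dimensions \cite{L}. In contrast, $s_\infty$ is a long time threshold and depends on the damping. It exceeds $\sloc$ whenever $0<\mu<2$ and $p$ is close to $p_{crit}(2,\mu)$. If $p\neq3$, $\sloc\le s<s_\infty$ and \eqref{Kc} holds, Theorem \ref{T2} says that the shortest lifespan among data of size $\ve$ is of order $\ve^{-1/(s_\infty-s)}$.
\end{remark}

\begin{remark}
One may take $k=0$ exactly when $p\ge\max\{3,1+\frac2\mu\}$ and $(\mu,p)\ne(1,3)$. For small data in $H^1\times L^2$, the case $\mu\ge2$, $p>3$ is due to D'Abbicco \cite{DA}, who also treats data with additional integrability. Blowup for slowly decaying radial data is studied in \cite{CGL}.
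\end{remark}

Let us describe the proofs. The fundamental solution of \eqref{eq} is positive and is dominated by a decaying multiple of the free one. We combine this with Strichartz estimates in the sum of the spaces $L^m_{x_2}L^\rho_{x_1}$ and $L^m_{x_1}L^\rho_{x_2}$. The inner exponent $\rho$ governs the decay of outgoing waves and lets us reach $p_{crit}(2,\mu)$. The outer exponent $m$ is then chosen so that no derivative is lost on Knapp examples. Mixed norms in polar coordinates, with angular regularity of the data, were used for the undamped equation in \cite{FW,SSW}. Keeping one variable in $L^2$ while using dispersion in the others is a device familiar from \cite{TV}.

The counterexamples are Knapp waves, which remain coherent for times of order $\delta^{-1}$ when their thickness is $\delta$ and their width is of order one. We follow them by positivity, in the spirit of John \cite{J}.

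\section{Time-weighted anisotropic Strichartz estimates}

Throughout, $p>p_{crit}(2,\mu)$. Thus $p>2$ and
\begin{equation}\label{str}
a-\frac1p<\frac{1+\bar\mu}2 .
\end{equation}
In particular $a<1+\bar\mu/2$, and so $k_*<1$.

Let $\ul$ be the solution of the homogeneous linear equation with data $(u_0,u_1)$. Let $\K F$ be the solution with source $F$ and zero data, and $\K_0F$ the corresponding solution for $\mu=0$. The operator $\K_0$ has kernel $K_0=\frac1{2\pi}((t-\tau)^2-|x|^2)_+^{-1/2}$. By duality, weak solutions of the linear problem are unique. Hence $u\in L^p_{loc}$ is a weak solution of \eqref{eq} if and only if
\begin{equation}\label{duh}
u=\ul+\K(|u|^p).
\end{equation}
The following formula is a 2-D form of the representations in \cite{YG,P}. We include a verification.

\begin{lemma}\label{Lk}
Let $\nu=|\mu-1|/2$ and $\Psi(\cosh d)=\cosh(\nu d)/\sinh d$ for $d>0$, with $\Psi(z)=0$ for $z\le1$. Then $\K F(t)=\int_1^tK(t,\tau,\cdot)*F(\tau)\,d\tau$, where
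\begin{equation}\label{ker}
K(t,\tau,x)=\frac1{2\pi}\Big(\frac\tau t\Big)^{\mu/2}\frac{\Psi(z)}{\sqrt{t\tau}},\qquad z=\frac{t^2+\tau^2-|x|^2}{2t\tau}.
\end{equation}
Moreover,
\begin{equation}\label{comp}
(\tau/t)^{(\mu+1)/2}K_0\le K\le(\tau/t)^{\bar\mu/2}K_0 .
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $t^{\mu/2}$ turns the linear operator into $\Box+(\frac14-\nu^2)t^{-2}$, where $\Box=\p_t^2-\Delta$. From $z_t^2-|\nabla z|^2=(z^2-1)/t^2$ and $\Box z=z_t/t+3z/t^2$, we see that this operator maps $t^{-1/2}\Psi(z)$ to
\[
t^{-5/2}\big[(z^2-1)\Psi''+3z\Psi'+(1-\nu^2)\Psi\big].
\]
The substitution $z=\cosh d$ shows that the bracket vanishes for $z>1$. Near $z=1$, $\Psi$ is a smooth multiple of $(z-1)_+^{-1/2}$. As a distribution, the bracket is therefore $(z-1)_+^{-5/2}$ times a smooth function that vanishes for $z\ge1$, and so it is zero. Thus $K$ solves the linear equation for $t>\tau$.

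Since $(t-\tau)^2-|x|^2=4t\tau\sinh^2(d/2)$, we have
\[
K=\Big(\frac\tau t\Big)^{\mu/2}\frac{\cosh(\nu d)}{\cosh(d/2)}\,K_0 .
\]
After the substitution $x=(t-\tau)x'$, $|x'|\le1$, the factor in front of $K_0$ is smooth and equals $1$ at $t=\tau$. So $K$ and $K_0$ have the same Cauchy data. Finally, \eqref{comp} follows from $e^d\le t/\tau$ and $e^{-d/2}\le\cosh(\nu d)/\cosh(d/2)\le e^{(\nu-1/2)_+d}$.
\end{proof}

We now choose exponents $q,m,\rho$ and a number $\gamma>0$. In all cases we write
\[
\omega=\frac1m+\frac1\rho,\quad \sigma=\frac12-\frac1m,\quad s_0=1-\frac1q-\omega,\quad \alpha=a-1+s_0,\quad b=2\alpha-\mu .
\]

{\bf Case A: $p\le5$.} Put $q=2/\sigma$, $\kappa'=\frac1\rho+\frac1{2m}$ and $\gamma=\frac{1+\bar\mu}2+\frac1\rho-a$. If $p<3$, take $m=\rho=p$. If $p=3$, take $m=\rho$ slightly larger than $3$. If $3<p\le5$, define $\rho$ by $\kappa'=\frac1{p-1}$, where
\[
m=p+1\ \text{ if } p^2-3p-2>0,\qquad m\text{ is slightly less than }\tfrac{p(p-1)}2\ \text{ otherwise}.
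\]
In the first alternative, $a-\frac1\rho=\frac{3p+1}{2(p^2-1)}<\frac12$. In the second, $\rho$ is slightly larger than $p$. Hence, by \eqref{str},
\[
\gamma>0,\qquad p\le\rho\le m\le p+1,\qquad \rho>p\ \text{ if }p\ge3 .
\]
We have $s_0=\frac34-\kappa'$ and $b=2a-\frac12-2\kappa'-\mu$. We shall also use
\begin{equation}\label{num}
b<\sigma,\qquad b<k_*,\qquad \zeta:=(p-1)\omega-1-\sigma\ge0 .
\end{equation}
Indeed, $b\le\sigma-2\gamma$. Next, $k_*-b\ge\frac12-(a-2\kappa')$ and $a-2\kappa=\frac{(3-p)_+}{p(p-1)}<\frac12$, while $\kappa'=\kappa$ for $p\ne3$ and $\kappa'$ is close to $\kappa$ for $p=3$. Lastly, $\zeta$ equals $\frac12-\frac1p$, $\frac5m-\frac32$ or $\frac{p+1-m}{2m}$ according as $p<3$, $p=3$ or $p>3$.

If $p\neq3$, then $s_0=\sloc$ and $s_0+b/2=s_\infty$. If $p=3$, these identities hold in the limit $m\to3$.

{\bf Case B: $p>5$.} Take $m=\rho$, $\frac pm=\frac12+\frac{2a}3$, $\frac pq=1-\frac a3$ and $\gamma=\bar\mu/2$. Then $\frac2q+\frac1m=\frac5{2p}<\frac12$, $s_0=1-a=\sloc>s_\infty$, $\alpha=0$ and $b=-\mu$.

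\medskip
Let $E_1^{m,\rho}=L^m_{x_2}L^\rho_{x_1}$ and $E_2^{m,\rho}=L^m_{x_1}L^\rho_{x_2}$. For a time interval $I$, define the sum spaces
\[
Y(I)=\sum_{i=1}^2L^q(I;E_i^{m,\rho}),\qquad Z(I)=\sum_{i=1}^2L^{q/p}(I;E_i^{m/p,\rho/p}).
\]
They are Banach lattices with translation invariant norms. In this section $S,T\ge1$ are dyadic and $I_T=[T,2T]$. We set
\begin{equation}\label{X}
\|u\|_{X_T}=\sup_{S\le T}S^\alpha\|u\|_{Y(I_S)},\qquad \|u\|_{X_\infty}=\sup_T\|u\|_{X_T}.
\end{equation}

Choose $\chi_i\in C_0^\infty(\{\frac12<|\xi|<2,\ |\xi_i|>\frac12|\xi|\})$ with $\sum_{\lambda\in2^{\mathbb Z}}\sum_{i=1}^2\chi_i(\xi/\lambda)=1$ for $\xi\ne0$. Put $P^i_\lambda=\chi_i(D/\lambda)$, and let $\tilde P_\lambda$ be a smooth cutoff to $|\xi|\approx\lambda$ with $P_\lambda^i\tilde P_\lambda=P^i_\lambda$. Write $U(t)$ for either of $e^{\pm it|D|}$.

We use the inequalities of Young and Bernstein and the Riesz--Thorin theorem in mixed norms. The Littlewood--Paley theorem in mixed norms \cite{BCP} and Minkowski's inequality give
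\begin{equation}\label{LP}
\Big\|\sum_\lambda P^i_\lambda g\Big\|^2\ls\sum_\lambda\|P^i_\lambda g\|^2,\qquad \sum_\lambda\|\tilde P_\lambda g\|^2\ls\|g\|^2 .
\end{equation}
The first holds in a mixed Lebesgue norm with all exponents in $[2,\infty)$, and the second if all exponents lie in $(1,2]$. The sums may run over any set of dyadic numbers. We also use the classical Strichartz estimate \cite{GV,LS}
\begin{equation}\label{St}
\|U(t)f\|_{L^{q_1}_tL^{r_1}_x}\ls\|f\|_{\dot H^{1-1/q_1-2/r_1}},\qquad 2\le r_1<\infty,\quad \frac2{q_1}+\frac1{r_1}\le\frac12 .
\end{equation}

\begin{lemma}\label{Lf}
In both cases,
\begin{equation}\label{an}
\|U(t)P^i_\lambda f\|_{L^q(\R;E_i^{m,\rho})}\ls\lambda^{s_0}\|f\|_{L^2}.
\end{equation}
In Case A, for $T\ge2$ and $0\le\beta<\sigma$,
\begin{equation}\label{wt}
\|U(t-1)P^i_\lambda f\|_{L^q(I_T;E_i^{m,\rho})}\ls\lambda^{s_0}(\lambda/T)^{\beta/2}\||x|^\beta f\|_{L^2}.
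\end{equation}
\end{lemma}

\begin{proof}
Case B is contained in \eqref{St}. In Case A we may take $i=1$. On the support of $\chi_1(\xi/\lambda)$ we have $\p_{\xi_2}^2|\xi|=\xi_1^2/|\xi|^3\approx\lambda^{-1}$. By van der Corput's lemma,
\[
\Big|\int e^{ix_2\xi_2\pm it|\xi|}\chi_1(\xi/\lambda)\,d\xi_2\Big|\ls(\lambda/|t|)^{1/2}
\]
uniformly in $\xi_1$ and $x_2$. Plancherel's theorem in $x_1$, Minkowski's inequality and interpolation with the $L^2$ bound give
\begin{equation}\label{disp}
\|U(t)P^i_\lambda f\|_{E_i^{r,2}}\ls(\lambda/|t|)^{\frac12-\frac1r}\|f\|_{E_i^{r',2}},\qquad 2\le r\le\infty .
\end{equation}
As $2/q=\sigma$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality show that $U(t)P^i_\lambda:L^2\to L^qE_i^{m,2}$ has norm $O(\lambda^{\sigma/2})$. Bernstein's inequality in $x_1$ now gives \eqref{an}, because $\frac\sigma2+\frac12-\frac1\rho=s_0$.

For \eqref{wt}, split $f$ at $|x_2|=W=(T/\lambda)^{1/2}$ and apply \eqref{an} to the outer part. By H\"older's inequality, the inner part has $E_1^{m',2}$ norm at most $CW^{\sigma-\beta}\||x|^\beta f\|_{L^2}$. By \eqref{disp}, its contribution is bounded by $\||x|^\beta f\|_{L^2}$ times
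\[
C\lambda^{\frac12-\frac1\rho}\,T^{\sigma/2}(\lambda/T)^\sigma W^{\sigma-\beta}=C\lambda^{s_0}W^{-\beta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Li}
If $S\le T$ and $F$ is supported in $I_S\times\R^2$, then
\begin{equation}\label{inh}
T^\alpha\|\K F\|_{Y(I_T)}\ls(S/T)^\gamma\log(2T/S)\,S^{p\alpha}\|F\|_{Z(I_S)}.
\end{equation}
In addition, $(\K F,\p_t\K F)\in C([1,2T];\HH^{s_0,0})$, with norm at most $C_T\|F\|_{Z(I_S)}$.
\end{lemma}

\begin{proof}
By \eqref{comp}, $|\K F|\ls(S/T)^{\bar\mu/2}\K_0|F|$ on $I_T$. Note that $2-(p-1)(\frac1q+\omega)=(p-1)\alpha$, and that $\alpha+\frac1q-\sigma-\frac{\bar\mu}2=-\gamma$ in Case A. After rescaling, \eqref{inh} therefore reduces to
\begin{equation}\label{red}
\|\K_0F\|_{Y(I_T)}\ls\begin{cases}T^{\frac1q-\sigma}\log(2T)&\text{in Case A},\\1&\text{in Case B},\end{cases}
\end{equation}
where $S=1$ and $F$ has norm one in $L^{q/p}(I_1;E_j^{m/p,\rho/p})$ for $j=1$ or $2$.

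\medskip
{\bf Part I. Estimates without decay.} Let $\ell=m/p$ if $p\ge3$, and let $\ell$ be slightly larger than $1$ if $p<3$. Then $1<\ell<2$, and $\ell\le m'$ in Case A. Define $\frac1{\tilde q}=\frac12(\frac1\ell-\frac12)$. We have $\tilde q'\le q/p$, since $\frac pq+\frac1{\tilde q}$ is at most $\frac{p-1}4$ in Case A and equals $1$ in Case B. By Bernstein's inequality,
\[
A_\lambda:=\lambda^{s_0-1+\frac32(\frac1\ell-\frac12)}\|\tilde P_\lambda F\|_{L^{\tilde q'}L^\ell}
\ls\lambda^{-\theta}\|\tilde P_\lambda F\|_{L^{\tilde q'}E_j^{m/p,\rho/p}},
\]
where $\theta=\frac74-s_0-p\omega+\frac1{2\ell}$. In Case B, $\theta=0$. In Case A,
\[
\theta=1-(p-1)\kappa'-\frac12\Big(\frac pm-\frac1\ell\Big).
\]
So $\theta>0$ for $p\le3$. For $p>3$ we have $\theta=0$ and $1<\rho/p\le m/p<2$, so that \eqref{LP} applies. Consequently
\begin{equation}\label{sq}
\sum_{\lambda\ge1}A_\lambda^2\ls1,
\end{equation}
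and for $p>3$ the sum may be extended to all dyadic $\lambda$.

Combine \eqref{an} with the dual of \eqref{St} for $(q_1,r_1)=(\tilde q,\ell')$. Since $\tilde q'<q$, the Christ--Kiselev lemma \cite{CK} allows the time integral to be restricted to $\tau<t$. We obtain
\[
\|P_\lambda^i\K_0F\|_{L^q([1,\infty);E_i^{m,\rho})}\ls A_\lambda .
\]
With \eqref{LP}, this proves \eqref{red} in Case B. It also proves Case A for $T\le2$: the frequencies $\lambda<1$ then contribute a uniformly Schwartz kernel, to which Young's inequality applies.

The dual of \eqref{St}, \eqref{sq}, and Bernstein's inequality for $|\xi|\ls1$ also bound $(\K_0F,\p_t\K_0F)$ in $\HH^{s_0,0}$ on bounded time intervals. The function $v=t^{\mu/2}\K F$ satisfies $\Box v+(\frac14-\nu^2)t^{-2}v=t^{\mu/2}F$. So the last assertion of the lemma follows from Gronwall's inequality for $F\in C_0^\infty$, and then by density.

\medskip
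{\bf Part II. Case A with $T\ge4$.} Fix $t\in I_T$ and consider the operator
\[
g\mapsto\int_1^2U(t-\tau)P^i_\lambda g(\tau)\,d\tau .
\]
By \eqref{disp} and Bernstein's inequality, it maps $L^1L^1$ to $E_i^{\infty,2}$ with norm $O(\lambda T^{-1/2})$. By the dual of \eqref{St}, it maps $L^{q_2'}L^{\ell_2}$ to $L^2$ with norm $O(\lambda^{\frac32(1/\ell_2-1/2)})$ if $1<\ell_2\le2$ and $\frac1{q_2}=\frac12(\frac1{\ell_2}-\frac12)$.

Since $1<\ell\le m'$, we can choose such an $\ell_2$ with $\frac1\ell=2\sigma+\frac{1-2\sigma}{\ell_2}$. Interpolate with weight $2\sigma$ on the first bound. The resulting time exponent is at most $\tilde q'$, because $\frac{1-2\sigma}{q_2}=\frac1{\tilde q}-\frac\sigma2$. Hence the operator maps $L^{\tilde q'}L^\ell$ to $E_i^{m,2}$ with norm $O(T^{-\sigma}\lambda^{\frac\sigma2+\frac32(\frac1\ell-\frac12)})$. Bernstein's inequality gives
\[
\|P^i_\lambda\K_0F(t)\|_{E_i^{m,\rho}}\ls T^{-\sigma}A_\lambda .
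\]
By \eqref{LP} and \eqref{sq}, the frequencies $\lambda\ge1$ contribute $O(T^{-\sigma})$ at time $t$.

For $T^{-1}\le\lambda<1$, pass from $E_j^{m/p,\rho/p}$ to $L^{m'}$ and then to $E_i^{m',2}$ by Bernstein's inequality. Apply \eqref{disp}, and pass from $E_i^{m,2}$ to $E_i^{m,\rho}$. By \eqref{num},
\[
\|P^i_\lambda\K_0F(t)\|_{E_i^{m,\rho}}\ls\lambda^{-1}\lambda^{p\omega-\frac1{m'}-\frac12}(\lambda/T)^\sigma\lambda^{\frac12-\frac1\rho}=T^{-\sigma}\lambda^\zeta\le T^{-\sigma}.
\]
There are $O(\log T)$ such terms. The remaining frequencies together have a kernel bounded by $CT^{-1}\jb{x/T}^{-10}$. By Young's inequality they contribute $O(T^{1-(p-1)\omega})=O(T^{-\sigma-\zeta})$ in $E_j^{m,\rho}$. Taking the $L^q(I_T)$ norm proves \eqref{red}.
\end{proof}

\begin{lemma}\label{Lh}
For $s\ge s_0$ and $k\ge0$,
\[
T^\alpha\|\ul\|_{Y(I_T)}\ls\big(T^{s_0+b/2-s}+G(T)\big)\|(u_0,u_1)\|_{\HH^{s,k}} .
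\]
\end{lemma}

\begin{proof}
Since $k_*<1$, we may lower $k$ so that $k<1$ without changing $G$. Let the data have norm one, and let $f$ stand for $u_0$ or $\jb{D}^{-1}u_1$. Put
\[
\Theta(R)=1+\int_1^R\tau^{-\mu}d\tau,\qquad\text{so that}\quad R^{a-1-k}\Theta(R)\ls G(R)\quad(R\ge1).
\]
We first note that, for $0\le\beta\le k$,
\begin{equation}\label{dat}
\||x|^\beta\tilde P_\lambda f\|_{L^2}\ls\lambda^{-s}\quad(\lambda\ge1),\qquad
\||x|^\beta\tilde P_\lambda f\|_{L^2}\ls\lambda^{k-\beta}\quad(\lambda<1).
\end{equation}
Indeed, $\tilde P_\lambda f$ is the convolution of $\jb D^sf$ with a kernel bounded by $C\jb\lambda^{-s}\lambda^2\jb{\lambda x}^{-10}$. This gives the first bound. For $\lambda<1$, split $\jb D^sf$ at $|x|=1/\lambda$. The inner part has $L^1$ norm $O(\lambda^{k-1})$. The outer part, multiplied by $\jb{\lambda x}^k$, has $L^2$ norm $O(\lambda^k)$. Young's inequality gives $\|\jb{\lambda x}^k\tilde P_\lambda f\|_{L^2}\ls\lambda^k$, which implies the second bound.

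As in \cite{Wi}, write $\ul=M_0(t,|D|)u_0+M_1(t,|D|)u_1$. In terms of the Hankel functions, with $w_\pm(z)=z^{(1-\mu)/2}H_\nu^{(1),(2)}(z)$ and a constant $c$,
\begin{align*}
M_1(t,r)&=c\,r^{\mu-1}\big[w_+(r)w_-(tr)-w_-(r)w_+(tr)\big],\\
M_0(t,r)&=-c\,r^{\mu}\big[w_+'(r)w_-(tr)-w_-'(r)w_+(tr)\big].
\end{align*}
For $z\gtrsim1$, the functions $e^{\mp iz}w_\pm$ and $e^{\mp iz}w_\pm'$ are symbols of order $-\mu/2$. For $z\le1$ and $l\geq0$, $|(z\p_z)^lw_\pm|\ls z^{1-\mu}\Theta(1/z)$. Suppose that $t\in I_T$ and $r\approx\lambda\ge1/T$. Then $M_0$ and $\jb rM_1$ have the form
\[
T^{-\mu/2}B(\lambda)\sum_\pm e^{\pm i(t-1)r}n_\pm(t,r),\qquad |\p_r^ln_\pm|\le C_l\lambda^{-l},
\]
where $B(\lambda)=1$ for $\lambda\ge1$ and $B(\lambda)=\lambda^{-\mu/2}\Theta(1/\lambda)$ for $\lambda<1$. The kernels of $n_\pm(t,|D|)\tilde P_\lambda$ are uniformly bounded in $L^1$. So Lemma \ref{Lf} gives
\begin{equation}\label{pc}
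T^\alpha\|P_\lambda^i\ul\|_{L^q(I_T;E_i^{m,\rho})}\ls T^{\frac{b-\beta}2}B(\lambda)\lambda^{s_0+\frac\beta2}\sum_f\||x|^\beta\tilde P_\lambda f\|_{L^2}.
\end{equation}
This is valid for $\beta=0$, and also for $0<\beta<\sigma$ in Case A with $T\ge2$.

For $\lambda\ge T$, use $\beta=0$ and \eqref{LP}. Since $s\ge s_0$, these frequencies contribute $O(T^{s_0+b/2-s})$.

The range $1/T\le\lambda<T$ is empty unless $T\ge2$. In this range choose
\[
\beta=0\ \text{ if }b<0,\qquad b<\beta<\min\{\sigma,k\}\ \text{ if }0\le b<k,\qquad \beta=k\ \text{ if }k\le b .
\]
By \eqref{num}, this choice is allowed in \eqref{dat} and \eqref{pc}, and $e_0:=\frac{b-\beta}2<(k_*-k)_+$. The frequencies $1\le\lambda<T$ contribute
\[
\sum_{1\le\lambda<T}T^{e_0}\lambda^{s_0-s+\beta/2}\ls T^{s_0+b/2-s}+T^{e_0}\log T\ls T^{s_0+b/2-s}+G(T).
\]
The frequencies $\lambda=1/R$ with $1<R\le T$ contribute
\[
\sum_R(T/R)^{e_0}R^{a-1-k}\Theta(R)\ls G(T)\sum_R(T/R)^{e_0-(k_*-k)_+}\ls G(T).
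\]

Finally, let $\lambda<1/T$. Integrating $\p_t^2M_j+\frac\mu t\p_tM_j+r^2M_j=0$ twice gives
\[
|M_j(t,r)|\le\Theta(t)+r^2\int_1^t(t-\tau)|M_j(\tau,r)|\,d\tau .
\]
Hence $|M_j|\ls\Theta(T)$ for $t\in I_T$ and $r\ls1/T$. By Bernstein's inequality and \eqref{dat}, these frequencies contribute
\[
T^{\alpha+1/q}\,\Theta(T)\sum_{\lambda<1/T}\lambda^{1-\omega+k}\ls T^{a-1-k}\Theta(T)\ls G(T).\qedhere
\]
\end{proof}

\section{Proof of the existence statements in Theorems \ref{T1}--\ref{T2}}

From the definitions, $\||u|^p\|_{Z(I)}\ls\|u\|_{Y(I)}^p$. Applying $|u|^{p-1}|v|\le|u|^p+|v|^p$ to functions of norm one, we get $\||u|^{p-1}v\|_{Z(I)}\ls\|u\|^{p-1}_{Y(I)}\|v\|_{Y(I)}$. Therefore
\begin{equation}\label{nl}
\||u|^p-|v|^p\|_{Z(I)}\ls\big(\|u\|_{Y(I)}+\|v\|_{Y(I)}\big)^{p-1}\|u-v\|_{Y(I)}.
\end{equation}
Since $\gamma>0$, we can sum \eqref{inh} over $S$ to obtain
\begin{equation}\label{con}
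\|\K(|u|^p-|v|^p)\|_{X_T}\le C\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^{p-1}\|u-v\|_{X_T},
\end{equation}
with $C$ independent of $T\le\infty$. By the contraction principle there is $c_0>0$, also independent of $T$, such that \eqref{duh} has a solution with $\|u\|_{X_T}\le2\|\ul\|_{X_T}$ whenever $\|\ul\|_{X_T}\le c_0$. Two such solutions satisfy
\begin{equation}\label{lip}
\|u-v\|_{X_T}\le2\|\ul-v^{\rm lin}\|_{X_T}.
\end{equation}
Since $q,m,\rho\ge p$, they lie in $L^p_{loc}$ and are weak solutions.

\begin{proof}[Proof of the lower bound for $\ve(T)$]
If $p\ne3$ and $s\ge\sloc$, Lemma \ref{Lh} gives
\[
\|\ul\|_{X_T}\ls\big(T^{s_\infty-s}+G(T)\big)\|(u_0,u_1)\|_{\HH^{s,k}},
\]
because $G$ is positive and nondecreasing. The bound follows for dyadic $T$, and hence for all large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i)]
By \eqref{S}, we have $s\ge\max\{s_0,s_0+b/2\}$, provided that $m$ is close enough to $3$ when $p=3$. By \eqref{Kc}, $G\equiv1$. So Lemma \ref{Lh} gives $\|\ul\|_{X_\infty}\ls\|(u_0,u_1)\|_{\HH^{s,k}}$. Global existence and Lipschitz dependence follow.

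For uniqueness, let two solutions $u,v\in Y([1,T])$ with the same data agree up to time $t_0<T$, and let $J=[t_0,t_0+h]$. Lemma \ref{Li} and \eqref{nl} give
\[
\|u-v\|_{Y(J)}\le C_T\big(\|u\|_{Y(J)}+\|v\|_{Y(J)}\big)^{p-1}\|u-v\|_{Y(J)} .
\]
Since $q<\infty$, the coefficient is less than $1$ for small $h$. Thus $u=v$ on $J$, and hence on $[1,T]$.

We turn to regularity. By Lemma \ref{Li} and the linear energy estimate, $(u,\p_tu)$ is continuous in $\HH^{s_0,0}$. For $h\in\R^2$, let $\mathsf d_hg=g(\cdot+h)-g$. Spatial translates of $u$ are solutions with the same $X_\infty$ norm. So \eqref{lip}, and Lemma \ref{Lh} with $(s,k)=(s_0,0)$, give $\|\mathsf d_hu\|_{X_T}\le C_T\|\mathsf d_h(u_0,u_1)\|_{\HH^{s_0,0}}$ for finite $T$. By \eqref{nl} and Lemma \ref{Li},
\[
\sup_{1\le t\le2T}\|\mathsf d_h(u,\p_tu)(t)\|_{\HH^{s_0,0}}\le C_T\|\mathsf d_h(u_0,u_1)\|_{\HH^{s_0,0}} .
\]
Square this and integrate against $|h|^{-2-2\vartheta}dh$, where $0<\vartheta<1$. By Plancherel's theorem and dominated convergence, $(u,\p_tu)$ is continuous in $\HH^{s_0+\vartheta,0}$ whenever the data lie in that space. As $s_0\ge\sloc$, the stated continuity follows.

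For $C_0^\infty$ data we can take $s_0+\vartheta>1$, so $u$ is bounded on bounded time intervals. The nonlinearity is $C^2$ because $p>2$. The standard local theory therefore provides a $C^2$ solution, compactly supported in $x$, which continues as long as it stays bounded. By uniqueness it equals $u$, and so it is global.
\end{proof}

\section{Proof of the nonexistence statements in Theorems \ref{T1}--\ref{T2}}

We use the coordinates $(t,y,x_2)$, where $y=t-1-x_1$. Two points with coordinate differences $(\bar t,\bar y,\bar x_2)$ are separated by the Minkowski interval
\begin{equation}\label{Q}
Q=\bar y(2\bar t-\bar y)-\bar x_2^{\,2}.
\end{equation}
For $0<\eta\le L$ and $j=0,1,2$, define the plate
\[
\Pi_j(\eta)=\Big\{1+10j\le\frac{t-1}L\le2+10j,\quad 1+2j\le\frac y\eta\le2+2j,\quad |x_2|\le\sqrt{L\eta}\Big\}.
\]
Its volume is $2(L\eta)^{3/2}$. In this section $u$ is a weak solution on $[1,T)$ with $T>1+22L$. By \eqref{comp}, $K\ge cK_0$ between any two points of these plates, with $c$ depending only on $\mu$.

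\begin{lemma}\label{Lp}
(i) Let $\Pi=\Pi_j(\eta)$. If $\ul+\K(1_{\Pi^c}|u|^p)\ge h$ a.e. on $\Pi$ for a constant $h$, then $h\le C(L\eta)^{-a/2}$.

(ii) Let $i<j$ and $\eta\le\eta'\le L$. If $u\ge h\ge0$ a.e. on $\Pi_i(\eta)$, then
\[
\K(1_{\Pi_i(\eta)}|u|^p)\gtrsim h^p(L\eta)^{3/2}(L\eta')^{-1/2}\qquad\text{on }\Pi_j(\eta').
\]
\end{lemma}

\begin{proof}
(i) We may assume $h>0$. By \eqref{duh}, $u\ge h+c\K_0(1_\Pi|u|^p)$ on $\Pi$. Move the center of $\Pi$ to the origin and set
\[
t+x_1=L(t'+x_1'),\qquad t-x_1=\eta(t'-x_1'),\qquad x_2=\sqrt{L\eta}\,x_2' .
\]
This is a Lorentz transformation followed by a dilation, and it multiplies $\K_0$ by $L\eta$. In the new variables, $\Pi$ contains the cone $\Gamma=\{t'\ge0,\ t'+|x'|\le\frac12\}$. Thus $w=(cL\eta)^{a/2}u$ satisfies
\[
w\ge H+\K_0(1_\Gamma|w|^p)\quad\text{on }\Gamma,\qquad H=(cL\eta)^{a/2}h .
\]
Since $\int K_0\,dx=t-\tau$, induction gives $w\ge g_n(t')$ a.e. on $\Gamma$, where $g_0=H$ and $g_{n+1}(t')=H+\int_0^{t'}(t'-\tau)g_n^p\,d\tau$. The functions $g_n$ increase to the solution of $g''=g^p$, $g(0)=H$, $g'(0)=0$, and to $+\infty$ after its blowup time $C_pH^{-1/a}$. As $w$ is finite a.e., $C_pH^{-1/a}\ge\frac12$.

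(ii) Between a point of $\Pi_j(\eta')$ and a point of $\Pi_i(\eta)$ we have
\begin{equation}\label{sep}
9L\le\bar t\le22L,\qquad \eta'\le\bar y\le6\eta',\qquad|\bar x_2|\le2\sqrt{L\eta'} .
\end{equation}
By \eqref{Q}, $8L\eta'\le Q\le264L\eta'$. Hence $K\gtrsim(L\eta')^{-1/2}$.
\end{proof}

\subsubsection*{Part 1. The decay condition}

Fix $\psi\in C_0^\infty((-6,6))$ with $\psi=1$ on $[-5,5]$. For $R\ge1$ and $\ve>0$, take
\[
u_0=0,\qquad u_1=\ve R^{-1-k}\psi(|x|/R),
\]
so that $\|u_1\|_{H^{s-1,k}}\ls\ve$. Let $L=R$. On $\Pi_0(R)$ we have $|x|+t-1<5R$. By finite speed of propagation,
\[
\ul=\ve R^{-1-k}\int_1^t\tau^{-\mu}d\tau\gtrsim\ve R^{-1-k}\Theta(R)
\]
there. Lemma \ref{Lp} (i) shows that a weak solution can exist beyond time $1+22R$ only if
\begin{equation}\label{nk}
\ve R^{a-1-k}\Theta(R)\le C .
\end{equation}
If \eqref{Kc} fails, then $R^{a-1-k}\Theta(R)\approx G(R)\to\infty$. This proves Theorem \ref{T1} (iii). For any $k\geq 0$, taking $R=1$ and $R=T/24$ in \eqref{nk} gives $\ve(T)\ls1/G(T)$.

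\subsubsection*{Part 2. The regularity condition}

Since $\sloc>0$, we may assume $s\ge0$. Fix an integer $N\ge2\nu+10$ and $\Phi\in C_0^\infty((0,3))$ such that $\varphi=\Phi^{(N)}$ equals $1$ on $[1,2]$. Let $0<\ve\le1$, let $\delta>0$ be small, and choose
\[
L\in\Big\{\delta,\ 1,\ \frac1{100\delta}\Big\},\qquad W=\sqrt{L\delta}\le\frac1{10}.
\]
Take $u_1=0$ and
\[
u_0(x)=A\,\varphi(-x_1/\delta)\,\psi(x_2/W),\qquad A=\ve\,\delta^s(\delta W)^{-1/2}.
\]
Then $u_0\in C_0^\infty(B(0,1))$ and $\|u_0\|_{H^{s,k}}\ls\ve$. Below, the constants do not depend on $\ve$ or $\delta$.

\begin{lemma}\label{Lkn}
For small $\delta$,
\begin{equation}\label{h0}
\ul\ge h_0:=c\,\ve\,\delta^{s-3/4}L^{-1/4}(1+L)^{-\mu/2}\qquad\text{on }\Pi_0(\delta).
\end{equation}
If $L\ge1$ and $\sqrt\delta\le\eta\le L$, then $|\ul|\le C\delta^3$ on $\Pi_1(\eta)\cup\Pi_2(\eta)$.
\end{lemma}

\begin{proof}
Suppose that $(1,x')$ lies in the past of a point of $\Pi_0(\delta)$ and that $x_1'\le0$. By \eqref{Q}, $\bar x_2^{\,2}\le2\bar t\bar y\le8W^2$, so $|x_2'|<4W$. On $\Pi_0(\delta)$, the function $t^{\mu/2}\ul$ therefore agrees with the solution $v(t,x_1)$ of
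\[
v_{tt}-v_{x_1x_1}+(\tfrac14-\nu^2)t^{-2}v=0,\qquad (v,v_t)(1)=(g,\tfrac\mu2g),\qquad g=A\varphi(-x_1/\delta).
\]
This solution vanishes for $y\le0$. In the strip $0\le y\le2\delta$, d'Alembert's formula and the integrability of $t^{-2}$ give
\[
v=\tfrac12g(x_1-t+1)+\tfrac12g(x_1+t-1)+O(A\delta)+O(\delta\sup|v|),
\]
where the supremum is over the earlier part of the strip. For small $\delta$ it follows that $|v|\ls A$ in the strip. On $\Pi_0(\delta)$ the first term is $A/2$, and the second vanishes because $x_1+t-1\ge2L-2\delta\ge0$. This proves \eqref{h0}.

For the second assertion we use the representation
\[
\ul=(\mu K-\p_\tau K)|_{\tau=1}*u_0 ,
\]
which holds because the right-hand side solves the linear equation with data $(u_0,0)$. Between a point of $\Pi_1(\eta)\cup\Pi_2(\eta)$ and a point of $\{t=1,\ 0\le y\le3\delta,\ |x_2|\le6W\}$, the bounds \eqref{sep} hold with $\eta'=\eta$. In \eqref{ker} we thus have $z-1=Q/(2t)\gtrsim\sqrt\delta$ and $z\le t\ls\delta^{-1}$.

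The derivatives $\p_{x_1}^lz$ and $\p_\tau\p_{x_1}^lz$ are bounded for $l\ge1$, and $|\p_\tau z|\ls t$. Also $|\Psi^{(l)}(z)|\le C_lz^\nu\min\{1,z-1\}^{-l-1/2}$. Hence
\[
|\p_{x_1}^N(\mu K-\p_\tau K)|\ls\delta^{-N/2-\nu-2}.
\]
Now $u_0$ is $(-\delta)^N\p_{x_1}^N$ applied to $A\Phi(-x_1/\delta)\psi(x_2/W)$, whose $L^1$ norm is $O(1)$. Integrating by parts $N$ times gives $|\ul|\ls\delta^{N/2-\nu-2}\le\delta^3$.
\end{proof}

Suppose that a weak solution exists beyond time $1+22L$. By \eqref{h0} and Lemma \ref{Lp} (i),
\begin{equation}\label{n1}
h_0\ls(L\delta)^{-a/2}.
\end{equation}
If $L\ge1$, we also have $u\ge\ul\ge h_0$ on $\Pi_0(\delta)$. So Lemma \ref{Lp} (ii) and Lemma \ref{Lkn} give
\[
\ul+\K(1_{\Pi_0(\delta)}|u|^p)\ge c\,h_0^p(L\delta)^{3/2}L^{-1}-C\delta^3\qquad\text{on }\Pi_2(L).
\]
By Lemma \ref{Lp} (i), the right-hand side is at most $CL^{-a}$. As $\delta^3\le L^{-a}$, we get
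\begin{equation}\label{n2}
h_0\ls L^{(1-a)/p}(L\delta)^{-3/(2p)}.
\end{equation}
Use \eqref{n1} if $L=\delta$ or $p\ge3$, and \eqref{n2} otherwise. Since $\frac{a-1}p=a-\frac3p$, the three choices of $L$ give, respectively,
\begin{equation}\label{three}
\ve\,\delta^{s-(1-a)}\le C,\qquad \ve\,\delta^{s-(3/4-\kappa)}\le C,\qquad \ve L^{s_\infty-s}\le C .
\end{equation}
If $s<s_*$, one of these fails as $\delta\to0$ with $\ve$ fixed. This proves Theorem \ref{T1} (ii), except when $p=3$ and $s=s_*$.

If $s<\sloc$, one of the first two inequalities fails, so $\ve(T)=0$ for $T\ge24$. If $s<s_\infty$, the third inequality with $L=T/24$ gives $\ve(T)\ls T^{s-s_\infty}$ for large $T$. Together with Part 1 and Section 3, this proves Theorem \ref{T2}.

\subsubsection*{Part 3. The endpoint $p=3$, $s=s_*$}

Here $a=1$ and $s=\max\{\frac14,\frac{1-\mu}2\}$. Use the data of Part 2 with $\ve$ fixed. Take $L=1$ if $s=\frac14$, and $L=\frac1{100\delta}$ otherwise. In both cases $h_0\gtrsim\ve(L\delta)^{-1/2}$.

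Suppose that there is a global weak solution. For $\delta$ small in terms of $\ve$, Lemma \ref{Lp} (ii) and Lemma \ref{Lkn} give
\[
u\ge c\,\ve^3(L\eta)^{-1/2}-C\delta^3\ge\tfrac c2\,\ve^3(L\eta)^{-1/2}\qquad\text{on }\Pi_1(\eta),\quad\sqrt\delta\le\eta\le1 .
\]
For dyadic $\eta$ these plates are disjoint, since $3\eta\le y\le4\eta$ on $\Pi_1(\eta)$. Their number is comparable to $\log(1/\delta)$. By Lemma \ref{Lp} (ii), each contributes at least $c\,\ve^9L^{-1}$ to $\K(|u|^3)$ on $\Pi_2(L)$. Lemma \ref{Lp} (i) therefore yields
\[
c\,\ve^9L^{-1}\log(1/\delta)-C\delta^3\le CL^{-1},
\]
which is false for small $\delta$. This completes the proof of Theorem \ref{T1}. \qed

\begin{thebibliography}{99}
\bibitem{BCP} A. Benedek, A.-P. Calder\'on, R. Panzone, Convolution operators on Banach space valued functions, Proc. Nat. Acad. Sci. USA 48 (1962).
\bibitem{CGL} F. A. Chiarello, G. Girardi, S. Lucente, Fujita modified exponent for scale invariant damped semilinear wave equations, arXiv:2002.03418.
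\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{DA} M. D'Abbicco, The threshold of effective damping for semilinear wave equations, Math. Methods Appl. Sci. 38 (2015).
\bibitem{DLR} M. D'Abbicco, S. Lucente, M. Reissig, A shift in the Strauss exponent for semilinear wave equations with a not effective damping, J. Differential Equations 259 (2015).
\bibitem{FW} D. Fang, C. Wang, Weighted Strichartz estimates with angular regularity and their applications, arXiv:0802.0058.
\bibitem{GV} J. Ginibre, G. Velo, Generalized Strichartz inequalities for the wave equation, J. Funct. Anal. 133 (1995).
\bibitem{HLY} D. He, Q. Li, H. Yin, Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, II, arXiv:2503.19438.
\bibitem{IS} M. Ikeda, M. Sobajima, Life-span of solutions to semilinear wave equation with time-dependent critical damping for specially localized initial data, Math. Ann. 372 (2018).
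\bibitem{IKTW} T. Imai, M. Kato, H. Takamura, K. Wakasa, The lifespan of solutions of semilinear wave equations with the scale-invariant damping in two space dimensions, J. Differential Equations 269 (2020).
\bibitem{J} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, Manuscripta Math. 28 (1979).
\bibitem{LWY} Q. Li, D. Wang, H. Yin, Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, I, arXiv:2503.18677.
\bibitem{LY} Q. Li, H. Yin, Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, III, arXiv:2507.08274.
\bibitem{LY2} Q. Li, H. Yin, Global existence of small data solutions to 3-D semilinear Euler-Poisson-Darboux equations, II, arXiv:2611.33968.
\bibitem{L} H. Lindblad, Counterexamples to local existence for semi-linear wave equations, Amer. J. Math. 118 (1996).
\bibitem{LS} H. Lindblad, C. D. Sogge, On existence and scattering with minimal regularity for semilinear wave equations, J. Funct. Anal. 130 (1995).
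\bibitem{P} A. Palmieri, Integral representation formulae for the solution of a wave equation with time-dependent damping and mass in the scale-invariant case, Math. Methods Appl. Sci. 44 (2021).
\bibitem{SSW} H. F. Smith, C. D. Sogge, C. Wang, Strichartz estimates for Dirichlet-wave equations in two dimensions with applications, arXiv:1012.3183.
\bibitem{TV} N. Tzvetkov, N. Visciglia, Small data scattering for the nonlinear Schr\"odinger equation on product spaces, Comm. Partial Differential Equations 37 (2012).
\bibitem{Wa} Y. Wakasugi, Critical exponent for the semilinear wave equation with scale invariant damping, arXiv:1211.2900.
\bibitem{Wi} J. Wirth, Solution representations for a wave equation with weak dissipation, Math. Methods Appl. Sci. 27 (2004).
\bibitem{YG} K. Yagdjian, A. Galstian, Fundamental solutions for the Klein-Gordon equation in de Sitter spacetime, Comm. Math. Phys. 285 (2009).
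\end{thebibliography}

\end{document}
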